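\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\lsp}[1]{\langle {#1} \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The codimension of Terracini loci of Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We study how special a set of $r$ points of $\Pj^n$ must be, if the corresponding double points fail to impose the expected number of conditions on forms of degree $d$. The sets with this property which span $\Pj^n$ form the {\it Terracini locus} $\T(n,d,r)$. Put
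$$s=\binom{n+d}{n}-(n+1)r .$$
The locus is determinantal, of expected codimension $|s|+1$. For $s\geq 0$ it describes where the differential of the $r$-th secant map of the Veronese variety drops rank.

The theorem of Alexander and Hirschowitz \cite{AH95} lists the cases in which the codimension is $0$. Ballico, Brambilla and Fontanari asked for the triples for which there is a component of a given positive codimension. They singled out the case of codimension $1$ as \cite[Problem 1.3]{BFC}, and solved it in the plane by means of Severi varieties. For $n\geq3$ they treated some examples and the range $r>\lceil\binom{n+d}{n}/(n+1)\rceil$. Terracini loci had been introduced in \cite{BC}, where one finds the first bounds for their dimension. Codimension $1$ at the generic rank is discussed in \cite{B}, the first non-empty loci are described in \cite{GSTT}, and the case $d=3$, $r=n+2$ in \cite{CG}.

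We solve the problem of codimension $1$ in every dimension and degree. For $n,d\geq 3$, Theorem \ref{divisors} says that {\it $\T(n,d,r)$ has a component of codimension $1$ if and only if either $s=0$ and $(n,d,r)\neq(4,3,7),(4,4,14)$, or $(n,d,r)$ is one of
$$(3,4,8),\qquad (3,4,10),\qquad (4,4,15).$$}
The three sporadic divisors were known. The point is that no others exist.

For $d$ large with respect to $n\geq2$ we go beyond divisors. Theorem \ref{dimension} gives
$$\codim \T(n,d,r)=\min\Big\{\,s+1,\ (n-1)\big(\lceil d/2\rceil-1\big)\Big\}$$
for all $r\geq n+\lceil d/2\rceil$ with $s\geq 0$; for smaller $r$ the locus is empty, by \cite[Theorem 1.1]{BB}. The second number comes from the sets with $\lceil d/2\rceil+1$ aligned points. The same theorem answers the general question of \cite{BFC} for any fixed codimension $c\geq1$, in large degree: a component of codimension $c$ exists exactly when $|s|=c-1$. Here we do not obtain an explicit lower bound for the degree.

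A divisor in the Terracini locus is a common factor of the maximal minors of the Terracini matrix. For plane sextics and nine points this factor is isolated by Chiantini and Ottaviani in \cite[Section 4]{CO}, as an invariant of the points. In general, invariance prescribes the degree of the factor in each coordinate. We follow the factor along the differential Horace degeneration of Alexander and Hirschowitz (see \cite[Section 6]{BO}), and we find that its limit, unless it is constant, has too large a degree in the equation of the hyperplane. Cubics need a separate argument, which builds on the restriction to subspaces of codimension three due to Brambilla and Ottaviani \cite{BO}.

Cubics are treated in the third section, and the classification is completed in the fourth. The last section, which is independent of these two, deals with higher codimension.

\section{Preliminaries}

\subsection{Notation}
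We work over $\C$, with $n\geq2$ and $d\geq 3$. Put $R=\C[x_0,\dots,x_n]$, $N_d=\dim R_d$ and $s=s(n,d,r)=N_d-(n+1)r$. For a finite set $A\subset\Pj^n$, let $L_d(A)\subset R_d$ be the space of forms singular at the points of $A$. We use the same letter for a point and for a vector representing it. The {\it Terracini matrix} of $p_1,\dots,p_r$ is the matrix of
$$M:R_d\to\C^{(n+1)r},\qquad F\mapsto\big(\partial_aF(p_i)\big)_{a,i}.$$
Let $D(n,d,r)\subset(\Pj^n)^r$ be the locus where $M$ is not of maximal rank. Its components have codimension at most $|s|+1$. The Terracini locus $\T(n,d,r)$ is the open subset of $D(n,d,r)$ where the points are distinct and span $\Pj^n$. This is the definition of \cite{BFC}, except that we order the points, which does not affect dimensions.

We will often use that a block triangular linear map is injective (resp.\ surjective) when both its diagonal blocks are.

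\subsection{General points}
A triple is {\it defective} if $D(n,d,r)=(\Pj^n)^r$. We need two theorems of Alexander and Hirschowitz.

\begin{theorem}[\cite{AH95}, see also \cite{BO}]\label{AH}
The defective triples with $d\geq3$ are $(2,4,5)$, $(3,4,9)$, $(4,4,14)$ and $(4,3,7)$. In these cases, for $A$ general, $L_d(A)$ has dimension $1$. It is spanned by the square of a quadric in the first three, and by the equation of the secant variety of a rational normal quartic in the last.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{AH00}}]\label{asym}
Let $X$ be an integral projective variety with an ample line bundle $\Oc_X(1)$, and fix $\mu$. For $d\gg0$, every general union of fat points of multiplicities at most $\mu$ imposes conditions of maximal rank on $H^0(\Oc_X(d))$.
\end{theorem}

Quadrics singular at $j\leq n+1$ general points are cones, and form a space of dimension $\binom{n+2-j}{2}$. For simple points we have the following.

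\begin{lemma}\label{simple}
Let $Y$ be a dense open subset of a projective space and let $V$ be a vector space of forms of the same degree. The set $B\subset Y^u$ where the evaluation $V\to\C^u$ is not of maximal rank is a proper closed subset. It has codimension at least $2$ in each of the following cases:
\begin{itemize}
\item[a)] $\dim V<u$;
\item[b)] $\dim V>u$, the system $V$ has no fixed divisor in $Y$, and it maps $Y$ to a variety $X$ of dimension at least $2$.
\end{itemize}
\end{lemma}
\begin{proof}
The first claim is clear. In case a) the points lie on a member of $V$, so $\dim B\leq (u-2)+u(\dim Y-1)$.

In case b), a general linear space of codimension $2$ is spanned by its intersection with $X$. Hence the pencil of members of $V$ through $\dim V-2$ general points is a general pencil, and has no fixed divisor in $Y$. A fortiori the members through $u-1$ general points have no fixed divisor. So a divisor contained in $B$ cannot dominate $Y^{u-1}$, and has the form $B'\times Y$. Since the last point is general, the points of an element of $B'$ impose dependent conditions. This is excluded by induction on $u$.
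\end{proof}

\subsection{The common factor of the minors}

\begin{definition}
The triple $(n,d,r)$ is {\it good} if $D(n,d,r)$ has codimension at least $2$. For a non-defective triple, we denote by $P(p_1,\dots,p_r)$ the greatest common divisor of the maximal minors of $M$.
\end{definition}

\begin{lemma}\label{factor}
A permutation of the points changes $P$ by a scalar, and $P$ is homogeneous of the same degree $k$ in each point. It is homogeneous of degree $kr/(n+1)$ in the variables $x_0(p_1),\dots,x_0(p_r)$. The following are equivalent:
\begin{itemize}
\item[a)] the triple is good;
\item[b)] $k=0$;
\item[c)] for some (equivalently, for a general) choice of $p_1,\dots,p_{r-1}$ and of a line $\ell$, the matrix $M$ has maximal rank for all $p_r\in\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
Permutations, rescalings of the $p_i$'s and linear changes of coordinates preserve the ideal of maximal minors, so they multiply $P$ by scalars. In particular $P$ is $SL(n+1)$-invariant. Invariance under diagonal matrices of determinant $1$ forces each monomial of $P$ to have the same total degree in each of the $n+1$ coordinates. Finally, $P=0$ is the union of the divisors contained in $D(n,d,r)$, and if $k>0$ then $P(p_1,\dots,p_{r-1},\cdot)$ has a zero on every line.
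\end{proof}

\begin{remark}\label{mono}
If $(n,d,r)$ is good and $s\geq0$, then $(n,d,r')$ is good for $r'\leq r$. If $L_d(A)=0$ for a general set $A$ of $r-1$ points, then $(n,d,r)$ is good, by c). Thus the essential values of $r$ are those with $1\leq s\leq n+1$ or $-n\leq s\leq-1$. We call them {\it critical}.
\end{remark}

\section{Cubics}

In this section $d=3$ and $n\geq4$. Write $r=n+1+u$ and $j=\binom n2-3u$. Then
$$s(n,3,r)=\frac{(n+1)j}{3},\qquad s(n-3,3,u)=\frac{(n-2)j}{3},$$
so that $r$ is critical exactly when $j\in\{3,1,-2\}$.

Let $\Lambda\subset\Pj^n$ be a linear space of codimension $3$. The space $I_\Lambda(3)$ of cubics containing $\Lambda$ has dimension $(n+1)^2+\binom n2$. For $o_0,\dots,o_n\in\Pj^n$ and $q_1,\dots,q_u\in\Lambda$, consider the map
$$\gamma:I_\Lambda(3)\to\C^{(n+1)^2}\oplus\C^{3u}$$
given by all the first derivatives at the $o_i$'s, and by the three derivatives normal to $\Lambda$ at the $q_i$'s. We say that $C(n,u)$ holds if, for some choice of $\Lambda$, of the $o_i$'s, of $q_1,\dots,q_{u-1}$ and of a line $\ell\subset\Lambda$, the map $\gamma$ has maximal rank for all $q_u\in\ell$. By semicontinuity, the same is then true for a general choice.

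We first translate $\gamma$ in terms of skew forms. Let the $o_i$'s be the coordinate points. Endow $E=\C^{n+1}$ with the coordinatewise product, let $\tau$ be the sum of the coordinates, and put $E_0=\ker\tau$. Regard $\Lambda$ as a subspace of $E$, and let $\Gamma$ be its orthogonal for the pairing $\tau(xy)$. Then $\dim\Gamma=3$, and $q\Gamma\subset E_0$ for $q\in\Lambda$.

\begin{lemma}\label{skew}
Assume that no Pl\"ucker coordinate of $\Gamma$ vanishes. Then $\gamma$ has maximal rank if and only if the same holds for the map
$$\mu:(\wedge^2\Gamma)^{\oplus u}\to\wedge^2E_0$$
which sends $a\wedge a'$, in the $i$-th summand, to $q_ia\wedge q_ia'$.
\end{lemma}
\begin{proof}
For $i\neq h$ choose a linear form $l$ vanishing on $\Lambda$ and at $o_h$, but not at $o_i$. The cubics $lx_i^2$ and $lx_ix_h$ are singular at all the coordinate points except $o_i$. As $h$ varies, their first jets at $o_i$ span $\C^{n+1}$. So the first component of $\gamma$ is onto, and its kernel $W$ has dimension $\binom n2$.

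Let $a_1,a_2,a_3$ be a basis of $\Gamma$. For a skew form $\omega$ on $E_0$, extended arbitrarily to $E$, put
$$F_\omega(x)=(\tau\wedge\omega)(a_1x,a_2x,a_3x)=\sum_{\rm cyclic}\tau(a_1x)\,\omega(a_2x,a_3x).$$
This cubic vanishes on $\Lambda$ and involves only squarefree monomials, so it lies in $W$. Its coefficients are those of $\tau\wedge\omega$, multiplied by the Pl\"ucker coordinates of $\Gamma$. Hence $\omega\mapsto F_\omega$ is injective, and identifies $\wedge^2E_0^\vee$ with $W$. The forms $\tau(a_ix)$ are equations for $\Lambda$, so the normal derivatives of $F_\omega$ at $q\in\Lambda$ are the numbers $\omega(a_iq,a_hq)$. Thus the restriction of $\gamma$ to $W$ is the transpose of $\mu$.
\end{proof}

\begin{lemma}\label{base}
$C(4,1)$, $C(5,4)$, $C(6,4)$ and $C(5,3)$ hold.
\end{lemma}
\begin{proof}
For the first three cases, fix distinct numbers $t_0,\dots,t_n$ and put $w=\prod(t-t_i)$. Let $\Gamma$ be the set of vectors $(a(t_i))_i$, where $a\in\C[t]$ has degree $\leq2$. Its Pl\"ucker coordinates are Vandermonde determinants. By Lagrange interpolation, $f\mapsto(f(t_i)/w'(t_i))_i$ identifies the polynomials of degree $\leq n-1$ with $E_0$, and those of degree $\leq n-3$ with $\Lambda$. The product $qa$ becomes the product of polynomials. The map
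$$f\wedge g\mapsto\frac{f(y)g(z)-f(z)g(y)}{y-z}$$
identifies $\wedge^2\Gamma$ and $\wedge^2E_0$ with the forms of degree $1$ and $n-2$ in the three quantities $1,y+z,yz$. In these terms
$$\mu(l_1,\dots,l_u)=\sum l_iG_{q_i},\qquad\text{where}\quad G_q=q(y)q(z).$$
For distinct $\theta_1,\dots,\theta_4$ put $X_i=G_{t-\theta_i}$. Any three of these four linear forms are independent.

For $C(4,1)$, it is enough to notice that $G_q\neq0$ when $q\neq0$.

For $C(5,4)$, take $q_i=(t-\theta_i)^2$ for $i\leq3$, so that $G_{q_i}=X_i^2$. The first three summands give all the cubic monomials in $X_1,X_2,X_3$ except $X_1X_2X_3$. Hence $\mu$ is onto unless $G_{q_4}\in\lsp{G_{q_1},G_{q_2},G_{q_3}}$. Writing $q_4=\sum c_iq_i$, this means $c_ic_h=0$ for $i\neq h$. So any line missing $q_1,q_2,q_3$ works.

For $C(6,4)$, take $q_i=(t-\theta_i)^3$ for $i\leq 3$, and let $\ell$ consist of the polynomials $(t-\theta_4)^2g$ with $\deg g\leq1$. The forms $X_1^3,X_2^3,X_3^3$ have no linear syzygy. In $\C[X_1,X_2,X_3]/(X_1^3,X_2^3,X_3^3)$, multiplication by $X_4^2$ is bijective from degree $2$ to degree $4$: after rescaling the variables, this is the hard Lefschetz theorem for $(\Pj^2)^3$, as observed by Stanley \cite{St}. Hence $lG_gX_4^2\neq0$ in this ring whenever $l,g\neq0$, and $\mu$ is injective along $\ell$.

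For $C(5,3)$ we take $\Gamma$ general. Then the multiplication $\mathrm{Sym}^2\Lambda\to E$ is injective, because six general points of the plane lie on no conic. Non-zero vectors of $\Gamma$ or $\Lambda$ have at most two zero coordinates, so $\dim q\Gamma=3$ for all non-zero $q\in\Lambda$. Fix independent $q_1,q_2\in\Lambda$ with no zero coordinate, and put $U_i=q_i\Gamma$.

We claim that $U_i+q\Gamma=E_0$ if $q\in\Lambda$ is not proportional to $q_i$. Indeed, if $b$ is orthogonal to the sum, then $bq_i,bq\in\Lambda$. The equality $(bq_i)\cdot q=q_i\cdot(bq)$ holds in $E$, hence in $\mathrm{Sym}^2\Lambda$. By unique factorization $bq_i$ is proportional to $q_i$, so $b$ is a multiple of $(1,\dots,1)$.

In particular $U_1\cap U_2$ is spanned by one vector $v$. Choose a coordinate which does not vanish on $v$, and let $\ell\subset\Lambda$ be the line where it vanishes. For $q\in\ell$ we have $v\notin q\Gamma$. So $q\Gamma$ maps isomorphically to a hyperplane of $E_0/\lsp v=\bar U_1\oplus\bar U_2$, where $\bar U_i=U_i/\lsp v$. By the claim, this hyperplane contains neither summand. It has therefore a basis $y_1,y_2,w_1+w_2$, where $y_i,w_i$ is a basis of $\bar U_i$. The image of $\wedge^2(q\Gamma)$ in
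$$\wedge^2E_0/(\wedge^2U_1\oplus\wedge^2U_2)=\bar U_1\otimes\bar U_2$$
contains $y_1\otimes y_2$, $y_1\otimes w_2$, $w_1\otimes y_2$. Thus $\mu$ is injective along $\ell$.
\end{proof}

The inductive step is the one of \cite[Section 5]{BO}. It rests on the following result, whose initial cases are verified there by computer.

\begin{proposition}[{\cite[Proposition 5.3]{BO}}]\label{BO}
Let $n\geq5$ and let $\Lambda,\Lambda'\subset\Pj^n$ be general subspaces of codimension $3$. No cubic containing $\Lambda\cup\Lambda'$ is singular at $n-2$ general points of $\Lambda$, at $n-2$ general points of $\Lambda'$, and at three general points of $\Pj^n$.
\end{proposition}

\begin{lemma}\label{residual}
$C(n,u)$ holds for all $n\geq4$, when $j\in\{3,1,-2\}$.
\end{lemma}
\begin{proof}
Lemma \ref{base} covers $n\leq6$. For $n\geq7$ the pair $(n-3,u-n+2)$ has the same value of $j$. Take a general $\Lambda'$ of codimension $3$. Put $n-2$ of the $o_i$'s in $\Lambda'$, and put $\ell$ and all but $n-2$ of the $q_i$'s in $\Lambda\cap\Lambda'$. Consider
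$$0\to I_{\Lambda\cup\Lambda'}(3)\to I_\Lambda(3)\to I_{\Lambda\cap\Lambda',\Lambda'}(3)\to0 .$$
The conditions at the $q_i$'s in $\Lambda'$, and the derivatives along $\Lambda'$ at the $o_i$'s in $\Lambda'$, depend only on the restriction of the cubic to $\Lambda'$. They form the map $\gamma$ of $\Lambda'$, which has maximal rank along $\ell$ by induction. The remaining $9(n-1)$ conditions do not involve $q_u$. On $I_{\Lambda\cup\Lambda'}(3)$, which has dimension $9(n-1)$, they give an isomorphism by Proposition \ref{BO}.
\end{proof}

\begin{proposition}\label{cubics}
For $n\geq4$ and $r$ critical, the triple $(n,3,r)$ is good.
\end{proposition}
\begin{proof}
The Terracini matrix of $o_0,\dots,o_n,q_1,\dots,q_u$ is block triangular. Its blocks are $\gamma$ and the Terracini matrix $M'$ of $q_1,\dots,q_u$ in $\Lambda=\Pj^{n-3}$. If both have maximal rank, then they are both surjective ($j>0$) or both injective ($j<0$). By Lemmas \ref{factor} and \ref{residual}, we are done when $M'$ has maximal rank along $\ell$ for a general choice of the data. This is clear for $n=4$, $u=1$. It holds for $n=5$, $u=4$, since the only plane cubic singular at three general points is the triangle. For $n\geq7$ it follows by induction.

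There remain $(n,u)=(5,3),(6,4)$. Here $u=n-2$, and $M'$ is onto when $q_1,\dots,q_u$ are linearly independent, as one sees by taking them as coordinate points. Fix the first $r-1$ points general in $\Pj^n$, and let $Y\subset\Pj^n$ be the zero locus of $P$ as a function of the last point. The space $\Pi=\lsp{q_1,\dots,q_{u-1}}$ has codimension $4$. For a general $\Lambda\supset\Pi$, a general line of $\Lambda$ can meet $Y$ only in $\Pi$, so that $Y\cap\Lambda\subset\Pi$. Hence no component of $Y$ dominates $\Pj^3$ in the projection from $\Pi$. If $Y$ is not empty, it is then a cone whose vertex contains $q_1$. By the symmetry of $P$ the vertex contains all the $r-1$ fixed points. These span $\Pj^n$, a contradiction. Thus $k=0$.
\end{proof}

\section{Divisors in Terracini loci}

The next statement carries the induction from degree $d-1$ to degree $d$.

\begin{proposition}\label{horace}
Let $n\geq3$, $d\geq4$ and $r=u+\epsilon+m$, with $u,m\geq1$ and $0\leq\epsilon<n$. Put
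$$\sigma=N_{d-1}-(n+1)m-n\epsilon-u,$$
and let $\kappa=\dim L_{d-2}(A)$ for a general set $A$ of $m-1$ points. Assume that
\begin{itemize}
\item[i)] $(n-1,d,u)$ is not defective, and $nu+\epsilon\leq N_d-N_{d-1}$;
\item[ii)] $(n,d-1,m+\epsilon)$ is good, and $s(n,d-1,m+\epsilon)\geq0$;
\item[iii)] $(n+1)m>r$.
\end{itemize}
Assume also one of the following:
\begin{itemize}
\item[$(+)$] $\sigma>\kappa$, and the forms of degree $d-1$ singular at $m+\epsilon$ general points have no common factor and define a generically finite map;
\item[$(-)$] $\sigma<0$, $\kappa=0$, and $nu+\epsilon=N_d-N_{d-1}$.
\end{itemize}
Then $(n,d,r)$ is good.
\end{proposition}
\begin{proof}
{\it The limit matrix.} Let $H$ be the hyperplane $x_0=0$. Take $q_1,\dots,q_u$ and $e_1,\dots,e_\epsilon$ in $H$, and $p_1,\dots,p_m$ outside $H$. Put $e_j(t)=e_j+(t,0,\dots,0)$. For $t\neq0$ write the forms of degree $d$ as $F=tf+x_0G$, with $f\in\C[x_1,\dots,x_n]_d$ and $G\in R_{d-1}$. In the Terracini matrix of the points $q_i,e_j(t),p_l$, written in terms of $(f,G)$, divide by $t$ the rows given by $\partial_1,\dots,\partial_n$ at the points $q_i$ and $e_j(t)$. We get a matrix $M_t$ with polynomial entries. The rows of $M_0$ are
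$$\partial_af(q_i),\quad G(q_i),\qquad \partial_af(e_j)+\partial_aG(e_j),\quad G(e_j),\qquad\partial_b(x_0G)(p_l),$$
where $1\leq a\leq n$ and $0\leq b\leq n$. By Euler's formula $d\,f(e_j)+(d-1)G(e_j)$ is a combination of the rows of the third type, so we may replace $G(e_j)$ with $f(e_j)$. Thus $M_0$ is equivalent to a block triangular matrix, with blocks
$$\alpha:f\mapsto\big(\partial_af(q_i),\,f(e_j)\big),\qquad \beta:G\mapsto\big(G(q_i),\,\partial_aG(e_j),\,\partial_bG(p_l)\big).$$
By i), for general $q_i,e_j$ the map $\alpha$ is onto, and it is bijective in case $(-)$. Then $M_0$ has maximal rank as soon as $\beta$ has.

\smallskip
{\it Moving one point.} We claim that, for a general choice of the other points and of a line $\ell$, the map $\beta$ has maximal rank for all $p_m=p\in\ell\setminus H$.

Fix first the $e_j$'s, the points $p_1,\dots,p_{m-1}$, and $\ell$. Since $\epsilon<n$, up to a projectivity we may regard these as general in $\Pj^n$, and $H$ as a general hyperplane through $\Pi=\lsp{e_1,\dots,e_\epsilon}$. By ii), for every $p\in\ell$ the space
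$$W_p=\{G\in R_{d-1}:\ \partial_aG(e_j)=\partial_bG(p_l)=0\ \text{ for all }a,b,j,l\}$$
has dimension $u+\sigma$. For $p\notin H$, the elements of $W_p$ which vanish on $H$ form the space $x_0L_{d-2}(p_1,\dots,p_m)$, of dimension at most $\kappa$. Let $V_p$ be the restriction of $W_p$ to $H$. In case $(+)$ we have $\dim V_p>u$. In case $(-)$ we have $V_p\simeq W_p$ and $\dim V_p<u$. In both cases $\beta$ has maximal rank if the evaluation of $V_p$ at $q_1,\dots,q_u$ has.

Put $Y=H\setminus\Pi$, and let $B_p\subset Y^u$ be the proper closed subset where this fails. For general $p\in\ell$ it has codimension at least $2$, by Lemma \ref{simple}. Indeed, in case $(+)$, $V_p$ contains the restriction of $L_{d-1}(e_1,\dots,e_\epsilon,p_1,\dots,p_m)$. The base locus of this system has dimension at most $n-2$, and $H$ is general through $\Pi$, so the base locus meets $Y$ in dimension at most $n-3$. Moreover $H$ meets the open set where the system defines an immersion, so the image of $Y$ has dimension $n-1\geq2$. It follows that the union of all the $B_p$'s, for $p\in\ell\setminus H$, is not dense in $Y^u$. The claim is proved.

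\smallskip
{\it Comparison of degrees.} In particular $(n,d,r)$ is not defective. The maximal minors of $M_t$ differ from those of the Terracini matrix by powers of $t$. Hence
$$P(q,e(t),p)=t^\nu(P_0+tP_1+\cdots),\qquad \nu\geq0,\quad P_0\neq0,$$
where $P_0$ divides all the maximal minors of $M_0$. Now $P_0$ is a form of degree $k$ in $p_m$. By the claim, when the other points are general, it has no zeros outside $H$. So $x_0(p_m)^k$ divides $P_0$, and in the same way $x_0(p_l)^k$ divides $P_0$ for all $l$. On the other hand, by Lemma \ref{factor}, $P_0$ has degree $kr/(n+1)-\nu$ in the variables $x_0(p_l)$. Thus $km\leq kr/(n+1)$, and iii) gives $k=0$.
\end{proof}

\begin{remark}\label{onemore}
If $(n,d-1,m+\epsilon+1)$ is good and has $s\geq0$, then ii) and the last part of $(+)$ hold. Indeed, for all $p$ outside a set of codimension $2$, the double point at $p$ imposes $n+1$ conditions on the forms singular at $m+\epsilon$ general points.
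\end{remark}

\begin{proposition}\label{good}
Let $n,d\geq3$. All the triples with $s\geq-n$ and $s\neq0$ are good, except possibly $(3,3,4)$, $(3,4,8)$, $(3,4,9)$.
\end{proposition}
\begin{proof}
Double points at linearly independent points impose independent conditions on cubics, so $(3,3,3)$ is good. With Proposition \ref{cubics} and Remark \ref{mono}, this settles $d=3$. For $d\geq4$ we use induction on $d$. It is enough to apply Proposition \ref{horace} to $(3,4,7)$, and to the critical values of $r$ for $(n,d)\neq(3,4)$.

For the smallest pairs $(n,d)$ we make the following choices.
$$\begin{array}{c|ccc|cc|c}
(n,d,r)&u&\epsilon&m&\sigma&\kappa&\text{good triple used}\\ \hline
(3,4,7)&4&0&3&4&3&(3,3,3)\\
(4,4,13)&8&0&5&2&1&(4,3,6)\\
(5,4,20)&13&0&7&1&0&(5,3,8)\\
(3,5,13)&7&0&6&4&0&(3,4,7)\\
(4,5,25)&14&0&11&1&0&(4,4,12)\\
(4,5,26)&14&0&12&-4&0&(4,4,12)\\
(3,6,20)&9&1&10&4&1&(3,5,12)
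\end{array}$$
The hypotheses follow from Theorem \ref{AH} and Remark \ref{onemore}, except the last part of $(+)$ in the first row. There the system contains the four squarefree cubic monomials, which define the standard Cremona transformation.

In all the other cases write $N_d-N_{d-1}=nu+\epsilon$ with $0\leq\epsilon<n$. Then i) holds and $\sigma=s$. We have $N_d-N_{d-1}\geq2n^2$, so $u\geq2n$. Consequently
\begin{align*}
s(n,d-1,m+\epsilon+1)&=u+s-\epsilon-n-1>0&&\text{if } s>0,\\
s(n,d-1,m+\epsilon)&=u+s-\epsilon>0&&\text{if } s<0,
\end{align*}
and these triples are good by induction. It remains to check iii) and $\kappa=0$.

Let $d\geq5$. We use $u\leq (N_d-N_{d-1})/n=N_{d-1}/d$ and
$$(n+1)m=N_{d-1}-u-n\epsilon-s\geq N_{d-1}-u-(n^2+1).$$
Since $r<N_d/(n+1)+1\leq\frac25N_{d-1}+1$, we get $(n+1)m-r>\frac25N_4-(n^2+2)>0$. Moreover
$$(n+1)(m-1)-N_{d-2}\geq\varphi(n,d)-(n^2+n+2),$$
where $\varphi(n,d)=\binom{n+d-2}{d-1}\frac{(n-1)(d-1)}{nd}$ increases with $d$. The right hand side is positive, because $\varphi(3,7)=16$, $\varphi(4,6)=35$, and $\varphi(n,5)\geq\frac{28}{15}(n^2-1)$ for $n\geq5$. As $(n,d)\neq(3,6)$, Theorem \ref{AH} gives $\kappa=0$.

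Let $d=4$ and $n\geq6$. Now $\kappa=0$ means $m\geq n+2$. For $n\leq10$ both conditions can be read from the values
$$\begin{array}{c|ccccccc}
n&6&7&7&8&9&9&10\\ \hline
r&29&41&42&54&71&72&90\\
m&8&11&12&11&16&17&14
\end{array}$$
For $n\geq11$, notice that $u+\epsilon/n=(n+1)(n+2)(n+3)/24$ is a multiple of $1/4$, so $\epsilon\leq3n/4$. Since $r$ differs from $(n+2)(n+3)(n+4)/24$ by at most $1$,
$$m\geq\frac{(n+2)(n+3)}8-1-\frac{3n}4=\frac{(n+1)(n-2)}8>n+1 .$$
Then iii) follows from $3(n+1)^2(n-2)>(n+2)(n+3)(n+4)+24$.
\end{proof}

\begin{example}\label{eight}
The case $(3,4,8)$ is classical, and corresponds to Cayley's dianodal surface \cite{Ca}. Let $C\subset\Pj^3$ be a smooth elliptic quartic. Take a reduced divisor $A$ on $C$ with $2A\in|\Oc_C(4)|$ and $A\notin|\Oc_C(2)|$. The $16$ conditions imposed by the divisor $2A$ on quartics are dependent, so $A\in\T(3,4,8)$. The quadrics through $A$ cut out $C$, hence these sets depend on $16+7=23$ parameters, and fill a divisor.
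\end{example}

\begin{example}\label{quadric}
For $(3,4,10)$ and $(4,4,15)$ we have $s<0$. The sets contained in a quadric $Q$ fill a divisor, and $Q^2$ is singular at their points. These two cases are found in \cite[Section 3]{BFC}.
\end{example}

\begin{theorem}\label{divisors}
Let $n,d\geq3$. The locus $\T(n,d,r)$ has a component of codimension $1$ if and only if either
\begin{itemize}
\item $(n+1)r=\binom{n+d}{n}$ and $(n,d,r)\neq(4,3,7),(4,4,14)$; or
\item $(n,d,r)\in\{(3,4,8),(3,4,10),(4,4,15)\}$.
\end{itemize}
\end{theorem}
\begin{proof}
For defective triples the locus is irreducible of codimension $0$, so we discard them. If $s=0$, then $D(n,d,r)$ is the hypersurface $\det M=0$. Here $r\geq n+2$, so the tuples whose points are not distinct, or do not span, have codimension at least $2$. Thus $\T(n,d,r)$ has codimension $1$. The three sporadic cases are Examples \ref{eight} and \ref{quadric}.

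Conversely, $\T(3,3,4)$ is empty, for four points spanning $\Pj^3$ are linearly independent. The other triples with $s\geq-n$ are good by Proposition \ref{good}. If $s\leq-n-1$, then, as in \cite{BFC}, Theorem \ref{AH} and Remark \ref{mono} leave only $(3,4,10)$, $(4,4,15)$ and $(4,3,8)$. The last one is good, because a general line misses the singular locus of the secant variety of a rational normal quartic.
\end{proof}

\section{Loci of higher codimension}

In this section $n\geq2$ is fixed and $d$ is large. The Hessian of a form at a singular point is computed in affine coordinates, so it is a quadratic form in $n$ variables. We begin by bounding the number of general points at which it can degenerate.

\begin{lemma}\label{hessians}
Fix $C>0$ and let $d\gg0$. Let $A$ be a general set of $y$ points, with $0<a=s(n,d,y)\leq Cd$. Then every non-zero $F\in L_d(A)$ has degenerate Hessian at fewer than $a+n$ points of $A$.
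\end{lemma}
\begin{proof}
Put $b=a+n$. The existence of a non-zero $F\in L_d(A)$ with degenerate Hessian at the first $b$ points is a closed condition on $A$. So it is enough to find one set for which no such form exists.

Let $H=\{h=0\}$ be a smooth hypersurface of degree $\delta$, and put $u=\lceil(N_d-N_{d-\delta})/n\rceil$. Then $u$ is asymptotic to $\delta d^{n-1}/n!$. We fix $H$, depending only on $n$ and $C$, so that $u\geq\binom{n+1}2b$ for $d\gg0$. Take $u$ points of $A$ general in $H$, and let the remaining $m=y-u$ points, which include the first $b$, form a general set $A'$. The number $w=N_{d-\delta}-(n+1)m$ satisfies $u\leq w\leq u+b-1$.

We use Theorem \ref{asym} three times. First, on $H$, it shows that each $F\in L_d(A)$ vanishes on $H$. So $F=hG$, where $G\in W=L_{d-\delta}(A')$ vanishes at the $u$ points, and the Hessians of $F$ and $G$ at the points of $A'$ are proportional. Second, $b$ triple points and $m-b$ double points impose independent conditions in degree $d-\delta$. Hence $\dim W=w$, and the cone $Z\subset W$ of forms with degenerate Hessian at the first $b$ points has dimension $w-b<u$. Third, $L_{d-2\delta}(A')=0$, because $N_{d-\delta}-N_{d-2\delta}$ is asymptotic to $nu$, while $w\leq4u/3$.

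Thus no non-zero element of $W$ vanishes on $H$, and each general point of $H$ lowers the dimension of any positive-dimensional cone in $W$. It follows that only the zero element of $Z$ vanishes at the $u$ points.
\end{proof}

Let now $K\subset(\Pj^n)^r$ be an irreducible locally closed family of tuples of distinct points, of codimension $c$. Let $A=(p_1,\dots,p_r)$ be a general element of $K$, and work in an affine chart containing the points. A {\it relation} on $A$ is a collection $\lambda=(a_i,v_i)$ of scalars and vectors such that
$$\sum_i\big(a_iF(p_i)+dF_{p_i}(v_i)\big)=0\qquad\text{for all }F\in R_d.$$
Its {\it support} is the set of indices with $(a_i,v_i)\neq0$. We put
$$\xi(F,\lambda)=\big(a_i\,dF_{p_i}+\Hess F_{p_i}(v_i,\cdot)\big)_i,$$
a cotangent vector to $(\Pj^n)^r$ at $A$. The next computation is of the kind used for weakly defective varieties in \cite{CC}.

\begin{lemma}\label{conormal}
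Let $\lambda$ be a relation and let $J$ be a set of indices with $v_i=0$. If $F$ vanishes at $p_i$ for $i\in J$ and is singular at the other points, then $\xi(F,\lambda)$ lies in the $c$-dimensional conormal space of $K$ at $A$.
\end{lemma}
\begin{proof}
Since $A$ is general, near $A$ the relations with $v_i=0$ for $i\in J$ form a vector bundle over $K$. So $\lambda$ extends to a relation of this type along any arc in $K$. Apply it to the fixed form $F$ and differentiate. The terms containing the derivatives of $a_i$ and $v_i$ vanish by the assumption on $F$. What remains says that $\xi(F,\lambda)$ kills the tangent vector of the arc.
\end{proof}

\begin{proposition}\label{support}
Fix $C>0$, and let $d\gg0$ and $1\leq c\leq Cd$. Let $\lambda$ be a relation on $A$. Assume that $\xi(\cdot,\lambda)$ vanishes on a non-zero subspace $L_0\subset L_d(A)$ of dimension at least $s-c$. Then the support of $\lambda$ has at most $(3n+5)c$ elements.
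\end{proposition}
\begin{proof}
We may assume $r>c$. In the successive projections of $K$ to $(\Pj^n)^i$, the dimension increases by $n$ in all but at most $c$ steps. So there is a set $I$ of $r-c$ indices such that $A_I=\{p_i:i\in I\}$ is a general set. Since $L_d(A_I)\neq0$, Theorem \ref{AH} gives $\dim L_d(A_I)=s+(n+1)c$.

Let $J=\{i\in I:v_i=0,\ a_i\neq0\}$. The forms allowed in Lemma \ref{conormal} make up a space of dimension at least $s+n|J|$, on which $\xi(\cdot,\lambda)$ has rank at most $c$. The forms in the kernel are singular also at the points indexed by $J$, so they lie in $L_d(A_I)$. Hence $n|J|\leq(n+2)c$, and $|J|\leq2c$.

Let $J'=\{i\in I:v_i\neq0\}$. All the forms in $L_0$ have degenerate Hessian at the points indexed by $J'$, and $L_0$ has codimension at most $(n+2)c$ in $L_d(A_I)$. Add to $A_I$ the least number of general points needed to get a set $A'$ with $\dim L_d(A')\leq(n+2)c+n+1$. Either $A'=A_I$ or $\dim L_d(A')>(n+2)c$, so in both cases $L_d(A')\cap L_0\neq0$. Lemma \ref{hessians} yields $|J'|\leq(n+2)c+2n$.

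The support has at most $c+|J|+|J'|\leq(3n+5)c$ elements.
\end{proof}

Call $A$ a {\it circuit} if it has a non-zero relation, while its proper subsets have none. As in Chandler's curvilinear lemma (see \cite[Lemma 6.1]{BO}), a relation $\lambda\neq0$ defines a scheme $Z_\lambda$ which imposes dependent conditions in degree $d$. It is the union, over the support, of the schemes of length $2$ given by $(p_i,v_i)$ when $v_i\neq0$, and of the simple points $p_i$ when $v_i=0$.

\begin{lemma}\label{circuits}
Fix $C>0$. There is a constant $g$ such that, for $d\gg0$, if $A$ is a circuit and $r\leq Cd$, then $\dim K\leq r+g$.
\end{lemma}
\begin{proof}
Take a relation $\lambda\neq 0$. The scheme $Z=Z_\lambda$ contains $A$ and has length $z\leq2Cd$. Let $h$ be its Hilbert function. As $A$ is a circuit, $h(d)\geq z-2$. We may regard $\lambda$ as a linear form on $\Oc_Z$. The pairing $\lambda(ff')$ on $\Oc_Z$ is non-degenerate, and the images of $R_j$ and $R_{d-j}$ are orthogonal. This gives the usual Cayley--Bacharach inequality (compare \cite[Section 2.3]{CO})
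$$h(j)+h(d-j)\leq z .$$
Put $e=\lceil10C\rceil$ and $\Delta(i)=h(i)-h(i-1)$. The $\Delta(i)$'s add up to $z$, so $\Delta(i)\leq e$ for some $i$ between $d/4$ and $d/2$. Since $e\leq i$, Macaulay's growth theorem shows that $\Delta$ does not increase from degree $i$ on. For $j=2e$ we obtain
$$h(j)\leq z-h(d-j)\leq2+ej<\binom{j+2}2 .$$
A surface imposes at least $\binom{j+2}2$ conditions in degree $j$. Hence the forms of degree $j$ through $Z$ define a set of dimension at most $1$, which contains $A$. The subspaces of $R_j$ depend on at most $g=N_j^2$ parameters, and the claim follows.
\end{proof}

\begin{example}\label{aligned}
Put $c_0=(n-1)(\lceil d/2\rceil-1)$. The tuples in which $\lceil d/2\rceil+1$ prescribed points are aligned have codimension $c_0$, and their double points meet the line in length at least $d+2$. If $s\geq0$ and $r\geq n+\lceil d/2\rceil$, the general one lies in $\T(n,d,r)$ (see \cite[Section 3]{BFC}). If $s<0$ and $d\geq4$ the locus is also non-empty: take points on two hyperplanes.

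Conversely, by \cite[Lemma 34]{BGI}, a scheme of length at most $2d+1$ which imposes dependent conditions in degree $d$ meets some line in length at least $d+2$.
\end{example}

\begin{theorem}\label{dimension}
For every $n\geq2$ there is $d_0(n)$ such that the following hold for $d\geq d_0(n)$ and $r\geq n+\lceil d/2\rceil$.
\begin{itemize}
\item[i)] If $0\leq s<c_0$, then $\T(n,d,r)$ has pure codimension $s+1$.
\item[ii)] If $s\geq c_0$, then $\T(n,d,r)$ has codimension $c_0$, and its components of maximal dimension are the loci where $\lceil d/2\rceil+1$ of the points are aligned.
\item[iii)] For $1\leq c\leq d/(6n+10)$, the locus $\T(n,d,r)$ has a component of codimension $c$ if and only if $|s|=c-1$.
\end{itemize}
\end{theorem}
\begin{proof}
By Example \ref{aligned} and Theorem \ref{AH}, the locus is non-empty and its components have codimension between $1$ and $|s|+1$.

Let $s\geq0$. For i) and ii) it is enough to show that, if $K$ is a component of codimension $c\leq\min\{s,c_0\}$, then a general $A\in K$ contains $\lceil d/2\rceil+1$ aligned points. Replace $A$ with a circuit contained in it, and $K$ with the corresponding projection. Then $s$ does not decrease and $c$ does not increase, and still $c\geq1$ by Theorem \ref{AH}. Let $\lambda\neq0$ be a relation, necessarily of full support. We have $\dim L_d(A)\geq s+1$. By Lemma \ref{conormal} the kernel of $\xi(\cdot,\lambda)$ in $L_d(A)$ has dimension at least $s+1-c>0$. Proposition \ref{support} gives $r\leq(3n+5)c_0$. Then Lemma \ref{circuits} gives $nr-c\leq r+g$, where $g$ depends only on $n$. So $r\leq d/2+g\leq d$, and $Z_\lambda$ has length at most $2d$. By Example \ref{aligned} it meets a line in length at least $d+2$, as wanted.

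For $s\geq0$, iii) follows from i) and ii), since $d/(6n+10)<c_0$. Let $s<0$. We must exclude a component $K$ of codimension $c\leq\min\{|s|,d/(6n+10)\}$. Take a general $A\in K$ and a non-zero $F\in L_d(A)$. The relations on $A$ form a space of dimension at least $|s|+1>c$. By Lemma \ref{conormal} there is a relation $\lambda\neq0$ with $\xi(F,\lambda)=0$. By Proposition \ref{support}, with $L_0=\lsp F$, its support has at most $d/2$ elements. Then $Z_\lambda$ has length at most $d$ and imposes independent conditions in degree $d$, a contradiction.
\end{proof}

\medskip
{\bf Table of the Terracini divisors}

We collect all the triples with $n\geq2$, $d\geq3$ for which a component of codimension $1$ exists, with one such component in each sporadic case. For $n=2$ the list is \cite[Theorem 1.4]{BFC}, and for $n\geq3$ it is Theorem \ref{divisors}.

$$\begin{array}{c|c|l}
(n,d,r)&s&\text{divisor}\\ \hline
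\text{non-defective, }(n+1)r=N_d&0&\det M=0\\
(2,4,4)&3&\text{three aligned points}\\
(2,5,6)&3&\text{points on a conic}\\
(2,6,9)&1&\text{nodes of an irreducible sextic}\\
(3,4,8)&3&\text{Example \ref{eight}}\\
(2,4,6)&-3&\text{points on a conic}\\
(2,6,10)&-2&\text{points on a cubic}\\
(3,4,10)&-5&\text{points on a quadric}\\
(4,4,15)&-5&\text{points on a quadric}
\end{array}$$

\end{document}
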